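\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{ex}[theo]{Example}
\newtheorem{quest}[theo]{Question}
\newtheorem*{conj}{Conjecture}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PSp}{\operatorname{PSp}}

\begin{document}

\centerline{\bf\LARGE A three-commutator description of the soluble radical}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}\quad
We prove that an element $y$ of a finite group $G$ lies in the soluble radical if and only if $[y,a]$ and $[y,a]^b$ generate a soluble subgroup for all $a,b\in G$. It follows that the soluble radical consists of the elements $y$ for which any three commutators $[y,a]$, $[y,b]$, $[y,c]$ generate a soluble subgroup. This was conjectured by Gordeev, Grunewald, Kunyavski\u{\i} and Plotkin, who proved it with seven commutators. The number three is best possible.

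\medskip

\noindent{\it Mathematics Subject Classification \textnormal(2020\textnormal)}: 20D25, 20F12, 20D10, 20D06

\section{Introduction}

A recurring theme in finite group theory is the attempt to recognize a normal subgroup by looking only at subgroups with very few generators. The model is the theorem of Baer and Suzuki: an element $y$ of a finite group $G$ belongs to the Fitting subgroup exactly when any two of its conjugates generate a nilpotent subgroup. Much work has gone into analogues for the {\it soluble radical} $R(G)$, the largest soluble normal subgroup of $G$. Three of them form the background of this paper.

Guralnick, Kunyavski\u{\i}, Plotkin and Shalev \cite{GKPS} showed that $y\in R(G)$ if and only if $\langle x,y\rangle$ is soluble for every $x\in G$. If only conjugates of $y$ are allowed, then $y\in R(G)$ if and only if any four of them generate a soluble subgroup (see \cite{FGG} and \cite{GGKP2}). Finally, two conjugates are enough when $y$ has prime order at least $5$ (see \cite{Guest} and \cite{GGKP3}), although this fails for involutions and for certain elements of order $3$.

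\medskip

The four-conjugate theorem is the weaker of two statements proposed by Gordeev, Grunewald, Kunyavski\u{\i} and Plotkin in \cite{GGKP1}. The stronger one is the following.

\begin{conj}
An element $y$ of a finite group $G$ belongs to $R(G)$ if and only if the subgroup $\langle [y,a],[y,b],[y,c]\rangle$ is soluble for all $a,b,c\in G$.
\end{conj}

The subgroup in question lies in $\langle y,y^a,y^b,y^c\rangle$, but it need not contain $y$ or be normalized by it. Moreover, there is no evident way of passing from $y$ to its powers, so the usual reduction to elements of prime order is not available. In \cite{GGKP1} the conjecture is proved for simple groups, and it is deduced that seven commutators suffice in general. As far as we know, this bound has not been lowered since; it is still the one used in the recent paper \cite{Nam}. For coprime automorphisms a criterion with two commutators is due to Acciarri, Guralnick and Shumyatsky \cite{AGS}.

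\medskip

Our approach comes from the work of Ingrosso, Trombetti and Zitouni \cite{ITZ} on pronormality. In order to decide whether an element $y$ of $\PSL(2,q)$ pronormalizes every subgroup, they let $y$ act on the involutions $x$, translate the structure of $\langle x,x^y\rangle$ into a single scalar equation, and study its solutions by a character sum. Now $[y,x]$ lies in $\langle x,x^y\rangle$, so the same method can be used to produce commutators of a prescribed kind, whatever the order of $y$ may be. We apply it with root elements in place of involutions, and with a sum of Chevalley--Warning type in place of Weil's bound. This settles the groups of Lie type over $\mathbb F_3$ and the unitary groups over $\mathbb F_2$. The other simple groups are handled by combining theorems of Guest \cite{Guest} and Tong-Viet \cite{TV}, both of which depend on the classification of finite simple groups.

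\medskip

The results we obtain are listed below. Here $G$ is a finite group and $y\in G$.

\begin{itemize}
\item The element $y$ lies in $R(G)$ if and only if $\langle [y,a],[y,a]^b\rangle$ is soluble for all $a,b\in G$. This is our main result, and it is proved for arbitrary automorphisms (see Theorem \ref{main}). Thus, after one commutation, the soluble Baer--Suzuki theorem holds with two conjugates and without exceptions.
\item The conjecture is true, and one may even take $c=ab$ (see Corollary \ref{conjecture}). Two commutators are not enough (see Example \ref{sharp}).
\item In the four-conjugate theorem it suffices to test the quadruples $y,y^a,y^b,y^{ab}$ (see Corollary \ref{four}).
\item The same criteria hold in linear groups and in locally (soluble-by-finite) groups (see Theorem \ref{infinite}).
\end{itemize}

\section{Preliminaries}

Here we fix the notation, state the results that will be quoted, and give the examples showing that our criteria are sharp.

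We write $x^y=y^{-1}xy$ and $x^{-y}=(x^{-1})^y$. If $y$ is an element or an automorphism of a group $G$, then the {\it commutators of $y$} are the elements
\[
[y,a]=y^{-1}y^a=a^{-y}a\qquad(a\in G).
\]
They generate a normal subgroup $[G,y]$ of $G$. We say that $g\in G$ is {\it tame} in $G$ if $\langle g,g^b\rangle$ is soluble for every $b\in G$. Powers of a tame element are tame, and a tame element remains tame in every quotient of $G$ and in every subgroup containing it. The following observation is the device by which the bound seven is derived in \cite{GGKP1}.

\begin{lem}\label{identity}
Let $y$ be an automorphism of a group $G$. If $\langle [y,a],[y,b],[y,ab]\rangle$ is soluble for all $a,b\in G$, then every commutator of $y$ is tame.
\end{lem}
\begin{proof}
Since $[y,ab]=[y,b][y,a]^b$, the given subgroup contains $[y,a]$ and $[y,a]^b$.
\end{proof}

By a {\it simple group over $\mathbb F_3$} we mean one of the groups
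\[
\PSL(n,3),\ \PSU(n,3)\ (n\geq3),\qquad \PSp(n,3)\ (n\geq4),\qquad \operatorname{P\Omega}^{\varepsilon}(n,3)\ (n\geq7),
\]
\[
G_2(3),\quad {}^3D_4(3),\quad F_4(3),\quad E_6(3),\quad {}^2E_6(3),\quad E_7(3),\quad E_8(3).
\]
The following elements of order $3$ will be called {\it exceptional}:
\begin{itemize}
\item the long root elements of a simple group over $\mathbb F_3$ (in the linear, symplectic and unitary groups these are the transvections);
\item the short root elements of $G_2(3)$;
\item the pseudoreflections of $\PSU(n,2)$, $n\geq4$, that is, the elements of order $3$ represented by a matrix with an eigenspace of dimension $n-1$.
\end{itemize}
In $\PSp(4,3)\simeq\PSU(4,2)$ the first and the third description give the same $80$ elements.

\begin{theo}[{Guest \cite[Theorem A$^*$]{Guest}}]\label{guest}
Every tame element of odd prime order of a finite non-abelian simple group is exceptional.
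\end{theo}

\begin{theo}[Tong-Viet \cite{TV}]\label{tongviet}
Let $G$ be a finite group, $y\in G$, and $p$ a prime. If all commutators of $y$ are $p$-elements, then $y$ is central modulo $O_p(G)$.
\end{theo}

\begin{theo}[Leeb \cite{Leeb}; see also \cite{AB}]\label{leeb}
A non-trivial automorphism of a thick spherical building maps some non-empty simplex to an opposite one. In particular, a non-trivial automorphism of a finite simple group of Lie type maps some proper parabolic subgroup to an opposite one.
\end{theo}

We also need the geometry of the long root subgroups of a simple group $S$ over $\mathbb F_3$ (see \cite{CI} and \cite{Tim}). These subgroups have order $3$. Any two distinct ones, say $X$ and $X'$, are root subgroups with respect to a common apartment, and there are four possibilities according to the angle between the two roots.
\begin{itemize}
\item[(a)] Angle $\pi/3$. Then $XX'$ is elementary abelian of order $9$ and all its non-trivial elements are long root elements. We call $XX'$ a {\it line}, and say that $X$ and $X'$ are {\it collinear}.
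\item[(b)] Angle $\pi/2$. Then $X$ and $X'$ commute, and $XX'$ contains no further long root subgroup.
\item[(c)] Angle $2\pi/3$. Then $X$ and $X'$ are the two simple root subgroups of a subgroup $\SL(3,3)$, and $[X,X']$ is the only long root subgroup collinear with both.
\item[(d)] Angle $\pi$. Then $\langle X,X'\rangle\simeq\SL(2,3)$, and no long root subgroup is collinear with both. We say that $X$ and $X'$ are {\it opposite}.
\end{itemize}
In the symplectic and unitary groups only (b) and (d) occur, and in $G_2(3)$ case (b) does not occur. An opposite pair lies in a subgroup $\SU(3,3)$ if $S$ is unitary. If $S$ is neither symplectic nor unitary, then it lies in a subgroup $\SL(3,3)$ corresponding to a subsystem of long roots. The regular unipotent elements of such a subgroup $\SL(3,3)$ have order $3$ and are not exceptional in $S$. (In $G_2(3)$ they have Jordan blocks $3,3,1$ on the module of dimension $7$, whereas short root elements have blocks $3,2,2$.)

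For long root elements $s,s'$ we define $\lambda(s,s')\in\mathbb F_3$ as follows. If $\langle s\rangle$ and $\langle s'\rangle$ are not opposite, then $\lambda(s,s')=0$. Otherwise
\[
\lambda(s,s')=\operatorname{Tr}(ss')-2,
\]
where the trace is taken in $\langle s,s'\rangle\simeq\SL(2,3)$. Thus $ss'$ has order $4$ if $\lambda(s,s')=1$, and order $6$ if $\lambda(s,s')=-1$. When root elements are identified with root vectors, $\lambda$ is the restriction of an invariant bilinear form on the Lie algebra. In particular, it gives a bilinear form on $\ell\times\ell'$ for any two lines $\ell$ and $\ell'$.

\medskip

We close the section with two well-known examples.

\begin{ex}\label{sharp}
Let $G=\operatorname{Sym}(n)$, where $n\geq5$, and let $y$ be a transposition. Then $y\notin R(G)$, and yet\textnormal:
\begin{itemize}
\item[\textnormal{(1)}] any two commutators of $y$ generate a soluble subgroup\textnormal;
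\item[\textnormal{(2)}] $y$ itself is tame.
\end{itemize}
\end{ex}
\begin{proof}
A subgroup generated by three transpositions has orbits of length at most $4$, so it is soluble. This applies to $\langle y,y^a,y^b\rangle$, which contains $[y,a]$ and $[y,b]$.
\end{proof}

\section{The case of the field with three elements}

In this section we show that every non-trivial automorphism $y$ of a simple group over $\mathbb F_3$ has a commutator which is not tame. We first restrict the relative position of $X$ and $X^y$ for a long root subgroup $X$, and then prove that no automorphism can obey this restriction while having only tame commutators. Our first lemma is a special case of a result of Guest \cite{Guest2}, and we include a direct proof.

\begin{lem}\label{six}
The elements of order $6$ of $\SL(3,3)$ and of $\SU(3,3)$ are not tame.
\end{lem}
\begin{proof}
Write $\mathbb F_9=\mathbb F_3(i)$ with $i^2=-1$, and define $\SU(3,3)$ by the Hermitian form whose Gram matrix is antidiagonal with entries $1$. In the two cases put, respectively,
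\[
x=\begin{pmatrix}-1&1&0\\0&1&1\\0&0&-1\end{pmatrix}
\qquad\text{and}\qquad
x=\begin{pmatrix}-1&1+i&1+i\\0&1&1-i\\0&0&-1\end{pmatrix}.
\]
Then $x^2=I+E_{13}$, respectively $x^2=I+iE_{13}$, so $x$ and its transpose $x'$ have order $6$. Each of the two groups has a single class of elements of order $6$ (see \cite{atlas}), so it is enough to prove that $\langle x,x'\rangle$ is the whole group. Let $z=x(x')^2$.

In the linear case $z$ has characteristic polynomial $T^3+T^2+T-1$, which is irreducible over $\mathbb F_3$, so $z$ has order $13$. In the unitary case $z$ has trace $\tau=1+i$ and characteristic polynomial $T^3-\tau T^2+\bar\tau T-1$. Since $\tau+\bar\tau=-1$ and $\tau\bar\tau=2$, the product of this polynomial with its conjugate is $T^6+T^5+\ldots+1$, so $z$ has order $7$.

The maximal subgroups of $\SL(3,3)$ of order divisible by $13$ have order $39$, and those of $\SU(3,3)$ of order divisible by $7$ are isomorphic to $\PSL(2,7)$. Neither kind contains an element of order $6$, and the statement follows.
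\end{proof}

\begin{lem}\label{position}
Let $S$ be a simple group over $\mathbb F_3$, and $y$ an automorphism of $S$ which preserves the set of long root elements and has only tame commutators. Let $X=\langle s\rangle$ be a long root subgroup. Then\textnormal:
\begin{itemize}
\item[\textnormal{(1)}] $X^y$ is equal to $X$, collinear with $X$, or opposite to $X$.
\item[\textnormal{(2)}] If $S$ is not symplectic, then $\lambda(s^{-y},s)\neq-1$.
\end{itemize}
\end{lem}
\begin{proof}
(1)\quad If the pair $X,X^y$ is of type (b) or (c), then $[y,s]=s^{-y}s$ has order $3$ and is not exceptional. This contradicts Theorem \ref{guest}.

\medskip

\noindent(2)\quad If $\lambda(s^{-y},s)=-1$, then $[y,s]$ is an element of order $6$ of a subgroup $\SL(3,3)$ or $\SU(3,3)$. This contradicts Lemma \ref{six}.
\end{proof}

\begin{theo}\label{lines}
Let $S$ be a simple group over $\mathbb F_3$ which is neither symplectic nor unitary, and let $y$ be a non-trivial automorphism of $S$ preserving the set of long root elements. Then some commutator of $y$ is not tame.
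\end{theo}
\begin{proof}
Assume that all commutators of $y$ are tame.

\medskip

\noindent{\it Step \textnormal(a\textnormal)}\quad Some long root subgroup $X$ is opposite to $X^y$.

By Theorem \ref{leeb}, there is a proper parabolic subgroup $P$ which is opposite to $P^y$. Let $B\leq P$ be a Borel subgroup, and let $X$ be its highest long root subgroup, so that $X^y$ is the highest long root subgroup of $B^y$. With respect to an apartment containing $B$ and $B^y$, write $X=X_\varphi$ and $X^y=X_\gamma$. The parabolic subgroup $P$ defines a grading of the root system, in which $\varphi$ has the largest degree $d>0$. Since $P^y$ is opposite to $P$, the root $\gamma$ has degree $-d$. Hence $\varphi-\gamma$ has degree $2d$, and so it is neither zero nor a root. Thus $X^y$ is neither equal to nor collinear with $X$, and the claim follows from Lemma \ref{position} (1).

\medskip

Choose a subgroup $K\simeq\SL(3,3)$ containing $X$ and $X^y$, whose root subgroups $X_{ij}=\langle x_{ij}(1)\rangle$ are long root subgroups of $S$. Here $x_{ij}(t)=I+tE_{ij}$, and the notation is arranged so that $X=X_{13}$ and $X^y=X_{31}$. We do not assume that $y$ normalizes $K$.

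\medskip

\noindent{\it Step \textnormal(b\textnormal)}\quad $X_{12}^y=X_{32}$ and $X_{23}^y=X_{21}$.

Consider the line $\ell=X_{12}X_{13}$. The map $s\mapsto\lambda(s^{-y},s)$ is a quadratic form on the $2$-dimensional space $\ell$, and it omits the value $-1$ by Lemma \ref{position} (2). An anisotropic binary form over $\mathbb F_3$ takes every value, so this form has a non-trivial zero. In other words, $\ell$ contains a long root subgroup $E$ which is not opposite to $E^y$. In particular $E\neq X_{13}$, so $E^y$ is collinear with $X_{13}^y=X_{31}$.

If $E^y=E$, then $E$ is collinear with both $X_{13}$ and $X_{31}$, which is impossible by (d). Therefore $E^y$ is collinear with $E$ by Lemma \ref{position} (1). As $E^y$ is also collinear with $X_{31}$, it follows from (d) that $E$ is not opposite to $X_{31}$. The only subgroup of order $3$ of $\ell$ with this property is $X_{12}$, because $\lambda\big(x_{12}(r)x_{13}(t),x_{31}(1)\big)=t$. Hence $E=X_{12}$. The pair $X_{12},X_{31}$ is of type (c), and so $E^y=[X_{12},X_{31}]=X_{32}$.

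The same argument, applied to the line $X_{23}X_{13}$, gives $X_{23}^y=[X_{23},X_{31}]=X_{21}$.

\medskip

\noindent{\it Step \textnormal(c\textnormal)}\quad Some commutator of $y$ is a regular unipotent element of $K$.

By Step (b), $x_{12}(1)^y=x_{32}(\varepsilon)$ and $x_{23}(1)^y=x_{21}(\delta)$, where $\varepsilon,\delta\in\{\pm1\}$. Put $s=x_{13}(1)=[x_{12}(1),x_{23}(1)]$. Then $s^y=x_{31}(\varepsilon\delta)$, so $\lambda(s^{-y},s)=-\varepsilon\delta$. Lemma \ref{position} (2) now yields $\varepsilon+\delta=0$.

Let $a=x_{23}(1)x_{12}(1)$, so that
\[
a=\begin{pmatrix}1&1&0\\0&1&1\\0&0&1\end{pmatrix},
\qquad
a^y=x_{21}(\delta)x_{32}(\varepsilon)=\begin{pmatrix}1&0&0\\ \delta&1&0\\0&\varepsilon&1\end{pmatrix}.
\]
The characteristic polynomial of $g=[y,a]=(a^y)^{-1}a$ is
\[
\det(Ta^y-a)=(T-1)^3+(\varepsilon+\delta)\,T(T-1)=(T-1)^3.
\]
Moreover, $g-I$ has the same rank as $a-a^y$, namely $2$. Thus $g$ is regular unipotent in $K$.

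\medskip

The element $g$ has order $3$ and is not exceptional, so it is not tame by Theorem \ref{guest}. This contradiction completes the proof.
\end{proof}

\begin{theo}\label{classical}
Let $S=\PSp(n,3)$ with $n\geq4$, or $S=\PSU(n,3)$ with $n\geq3$, and let $y$ be a non-trivial automorphism of $S$. Then some commutator of $y$ is not tame.
\end{theo}
\begin{proof}
Assume that all commutators of $y$ are tame. Let $V$ be the natural module, with its form $(\,,\,)$. The automorphism $y$ is induced by a semilinear similarity of $V$, which we also denote by $y$. In the symplectic case put $\theta=1$ and $N(t)=t^2$; in the unitary case put $\theta=i$ and $N(t)=t\bar t$. For a non-zero isotropic vector $v$, let $s_v$ be the transvection $w\mapsto w+\theta(w,v)v$, and set $X_v=\langle s_v\rangle$. Then
\[
\lambda(s_v,s_w)=\theta^2(v,w)(w,v)=-N\big((v,w)\big).
\]
Also, $s_v^y=s_{v^y}^{\pm1}$ with a sign that does not depend on $v$. Hence there is $c\in\{\pm1\}$ such that
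\[
\lambda(s_v^{-y},s_v)=c\,F(v),\qquad\text{where}\quad F(v)=N\big((v,v^y)\big).
\]

\medskip

\noindent{\it Step \textnormal(a\textnormal)}\quad $y$ fixes an isotropic point $\langle v\rangle$.

Suppose not. There are no collinear pairs in $S$, so Lemma \ref{position} (1) shows that $F(v)\neq0$ for every non-zero isotropic vector $v$. It follows that $F$ takes a constant value $f\neq0$ on these vectors: this is obvious in the symplectic case, and it is a consequence of Lemma \ref{position} (2) in the unitary case.

Regard $V$ as a space of dimension $m$ over $\mathbb F_3$, and consider the polynomial function
\[
\Phi(v)=\big(f-F(v)\big)\big(1-(v,v)^2\big).
\]
It vanishes at every non-zero vector, while $\Phi(0)=f$. Thus $\sum_{v\in V}\Phi(v)=f\neq0$. On the other hand, a polynomial of degree less than $2m$ has sum zero over $\mathbb F_3^m$. In the symplectic case $\Phi$ has degree at most $4$ and $m\geq4$, and in the unitary case it has degree at most $8$ and $m\geq6$. This is a contradiction.

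\medskip

Let $Q$ be the unipotent radical of the stabilizer of $\langle v\rangle$ in $S$. It consists of the isometries acting trivially on each factor of the series $0<\langle v\rangle<v^\perp<V$. The group $Q$ has exponent $3$, and all the transvections it contains lie in $X_v$. By Theorem \ref{guest},
\begin{equation}\tag{$\star$}
\text{no commutator of $y$ belongs to $Q\setminus X_v$.}
\end{equation}

\medskip

\noindent{\it Step \textnormal(b\textnormal)}\quad $y$ is the inner automorphism induced by an element of $Q$.

Since $y$ normalizes $Q$, it centralizes $Q/X_v$ by ($\star$). Now, $Q/X_v$ is naturally isomorphic to $\operatorname{Hom}(v^\perp/\langle v\rangle,\langle v\rangle)$. Therefore $y$ is linear, and it acts as one and the same scalar on $\langle v\rangle$ and on $v^\perp/\langle v\rangle$. After rescaling $y$, we may assume that this scalar is $1$. The space $v^\perp/\langle v\rangle$ is non-zero and non-degenerate, so $y$ is an isometry. As $y$ fixes $v$, it also acts trivially on $V/v^\perp$. Hence $y\in Q$.

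\medskip

\noindent{\it Step \textnormal(c\textnormal)}\quad Conclusion.

Let $h\in S$ act as $-1$ on a hyperbolic plane containing $v$, and as $1$ on its orthogonal complement. Then $h$ inverts $Q/X_v$, so $[y,h]\in y^{-2}X_v=yX_v$. It follows from ($\star$) that $y\in X_v$, so $y$ is a transvection.

If $n\geq4$, choose $a\in S$ such that $\langle v^a\rangle$ is orthogonal to, and distinct from, $\langle v\rangle$. Then $[y,a]=y^{-1}y^a$ has order $3$ and is not a transvection, contrary to Theorem \ref{guest}. If $n=3$, then $S=\SU(3,3)$, and all transvections of $S$ are conjugate. Hence we can choose $a\in S$ with $\lambda(y^{-1},y^a)=-1$. Then $[y,a]$ has order $6$, contrary to Lemma \ref{six}.
\end{proof}

The only automorphisms that have not yet been considered are those of $G_2(3)$ which interchange long and short root elements.

\begin{lem}\label{g2}
Let $y$ be an automorphism of $G_2(3)$ which interchanges long and short root elements. Then some commutator of $y$ is not tame.
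\end{lem}
\begin{proof}
The automorphism $y$ interchanges the two classes of maximal parabolic subgroups, whereas opposite parabolic subgroups of $G_2(3)$ are conjugate. By Theorem \ref{leeb}, some Borel subgroup $B$ is therefore opposite to $B^y$. Let $\varphi$ and $\psi$ be the highest long root and the highest short root for $B$, in the apartment determined by $B$ and $B^y$. Then $X_\varphi^y$ is the short root subgroup normalized by $B^y$, that is, $X_\varphi^y=X_{-\psi}$.

The angle between $\varphi$ and $-\psi$ is $5\pi/6$, so these roots form a base of the root system. Hence, for $1\neq s\in X_\varphi$, the commutator $g=s^{-y}s$ is regular unipotent, and so it has order $9$. The special isogeny of the ambient algebraic group preserves the unique class of regular unipotent elements, and hence also the class of $g^3$. Since it interchanges the classes of long and short root elements, $g^3$ is not exceptional. By Theorem \ref{guest}, $g^3$ is not tame, and so neither is $g$.
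\end{proof}

\section{The general finite case}

We can now prove the main result. One more family of simple groups has to be examined first, and this is again done by comparing a root element with its image.

\begin{lem}\label{unitary2}
Let $S=\PSU(n,2)$, where $n\geq4$, and let $y$ be a non-trivial automorphism of $S$. Then some commutator of $y$ is not tame.
\end{lem}
\begin{proof}
As before, we regard $y$ as a semilinear map of the natural module. For a non-zero isotropic vector $v$, let $t_v$ be the transvection with centre $\langle v\rangle$. If $(v,w)\neq0$, then $t_wt_v$ has eigenvalues $\omega,\omega^2$ on $\langle v,w\rangle$, where $\omega\in\mathbb F_4\setminus\mathbb F_2$, and it acts trivially on $\langle v,w\rangle^\perp$. By Theorem \ref{guest}, it is enough to find a commutator of order $3$ which is not a pseudoreflection.

Suppose first that $(v,v^y)\neq0$ for some isotropic vector $v$. Then $[y,t_v]=t_{v^y}t_v$ has order $3$, and its eigenspaces have dimensions $1,1,n-2$, as required.

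Now assume that $(v,v^y)=0$ for every isotropic vector $v$. By Theorem \ref{leeb}, some non-zero totally isotropic subspace $W$ is opposite to $W^y$, so there are $v,w\in W$ with $(v,w^y)\neq0$. Expanding the equation $\big(v+w,(v+w)^y\big)=0$, we see that $(w,v^y)\neq0$ as well. Thus $\langle v,w^y\rangle$ and $\langle w,v^y\rangle$ are mutually orthogonal hyperbolic planes. Consequently,
\[
[y,t_vt_w]=(t_{w^y}t_v)(t_{v^y}t_w)
\]
has order $3$, and its eigenspaces have dimensions $2,2,n-4$. Again it is not a pseudoreflection.
\end{proof}

\begin{theo}\label{simple}
Let $y$ be a non-trivial automorphism of a finite non-abelian simple group $S$. Then there are $a,b\in S$ such that $\langle [y,a],[y,a]^b\rangle$ is insoluble.
\end{theo}
\begin{proof}
Suppose that $[y,a]$ is tame in $S$ for every $a\in S$. The subgroup $A=\langle y\rangle S$ of $\operatorname{Aut}(S)$ has trivial centre, and $O_2(A)=\{1\}$. By Theorem \ref{tongviet}, there is $a\in A$ such that $[y,a]$ is not a $2$-element. Since $[y,y^ka]=[y,a]$ for every integer $k$, we may take $a\in S$. Some power of $[y,a]$ is then a tame element of $S$ of odd prime order. By Theorem \ref{guest}, either $S$ is a simple group over $\mathbb F_3$, or $S=\PSU(n,2)$ with $n\geq4$. The former is excluded by Theorems \ref{lines} and \ref{classical} together with Lemma \ref{g2}, and the latter by Lemma \ref{unitary2}.
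\end{proof}

\begin{theo}\label{main}
Let $y$ be an automorphism of a finite group $G$. The following conditions are equivalent\textnormal:
\begin{itemize}
\item[\textnormal{(1)}] $[G,y]$ is soluble.
\item[\textnormal{(2)}] $\langle [y,a],[y,b],[y,c]\rangle$ is soluble for all $a,b,c\in G$.
\item[\textnormal{(3)}] $\langle [y,a],[y,b],[y,ab]\rangle$ is soluble for all $a,b\in G$.
\item[\textnormal{(4)}] $\langle [y,a],[y,a]^b\rangle$ is soluble for all $a,b\in G$.
\end{itemize}
\end{theo}
\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are trivial, and (3)$\Rightarrow$(4) is Lemma \ref{identity}.

Assume (4). This condition is inherited by the automorphism induced on $G/R(G)$. We may therefore assume that $R(G)=\{1\}$, and we must prove that $y$ is trivial. The socle $M$ of $G$ is a direct product of non-abelian simple groups, and $C_G(M)=\{1\}$. Let $S$ be one of the simple factors.

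Suppose that $S^y\neq S$. By Burnside's $p^\alpha q^\beta$-theorem, $S$ contains an element $a$ of prime order at least $5$. By Theorem \ref{guest}, there is $b\in S$ such that $\langle a,a^b\rangle$ is insoluble. The elements $[y,a]=a^{-y}a$ and $[y,a]^b$ lie in $S^y\times S$, and their projections to $S$ are $a$ and $a^b$. They therefore generate an insoluble subgroup, contrary to (4).

Hence $S^y=S$, and Theorem \ref{simple} shows that $y$ centralizes $S$. Since $S$ was arbitrary, $y$ centralizes $M$. It follows that $[G,y]\leq C_G(M)=\{1\}$, as required.
\end{proof}

\begin{cor}\label{conjecture}
An element $y$ of a finite group $G$ belongs to $R(G)$ if and only if it satisfies any one of conditions \textnormal{(2)}, \textnormal{(3)}, \textnormal{(4)} of Theorem \textnormal{\ref{main}}. In particular, the conjecture of Gordeev, Grunewald, Kunyavski\u{\i} and Plotkin is true.
\end{cor}
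\begin{proof}
The normal closure of $y$ is $\langle y\rangle[G,y]$, and this is soluble exactly when $[G,y]$ is.
\end{proof}

\begin{cor}\label{four}
Let $y$ be an element of a finite group $G$. The following conditions are equivalent\textnormal:
\begin{itemize}
\item[\textnormal{(1)}] $y\in R(G)$.
\item[\textnormal{(2)}] $\langle y,y^a,y^b,y^{ab}\rangle$ is soluble for all $a,b\in G$.
\item[\textnormal{(3)}] For all $a,b\in G$, the elements $y,y^a,y^b,y^{ab}$ lie in a common coset of a soluble subgroup.
\end{itemize}
\end{cor}
\begin{proof}
Only (3)$\Rightarrow$(1) needs an argument. A coset of a soluble subgroup which contains $y$ can be written as $yH$ with $H$ soluble. If it also contains $y^a,y^b,y^{ab}$, then $H$ contains $[y,a]$, $[y,b]$ and $[y,ab]$. Now apply Corollary \ref{conjecture}.
\end{proof}

Example \ref{sharp} (1) shows that the third commutator cannot be omitted in general, but our proof does not determine when it is really needed.

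\begin{quest}
For which non-trivial automorphisms of finite simple groups do any two commutators generate a soluble subgroup?
\end{quest}

\section{The infinite case}

In this last section we carry the criteria over to two classes of infinite groups. The passage from the finite case is standard (compare \cite{GKPS} and \cite{Nam}).

\begin{theo}\label{infinite}
Let $G$ be a group which is either locally \textnormal(soluble-by-finite\textnormal) or linear over a field, and let $y\in G$. Then each of conditions \textnormal{(2)}, \textnormal{(3)}, \textnormal{(4)} of Theorem \textnormal{\ref{main}} is equivalent to the local solubility of $\langle y\rangle^G$. If $G$ is linear, then each of them is equivalent to the solubility of $\langle y\rangle^G$.
\end{theo}
\begin{proof}
If $\langle y\rangle^G$ is locally soluble, then (2) holds, and (2)$\Rightarrow$(3)$\Rightarrow$(4) as before. Assume (4), and let $H$ be a finitely generated subgroup of $G$ containing $y$. By Corollary \ref{conjecture}, the image of $\langle y\rangle^H$ in every finite quotient of $H$ is soluble. Note also that $\langle y\rangle^G$ is the directed union of the subgroups $\langle y\rangle^H$.

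If $H$ has a soluble normal subgroup of finite index, then it follows at once that $\langle y\rangle^H$ is soluble. This proves the statement for locally (soluble-by-finite) groups.

Now let $G$ be linear of degree $n$. By a theorem of Mal'cev, $H$ is residually a finite linear group of degree $n$. By a theorem of Zassenhaus, a soluble linear group of degree $n$ has derived length at most some number $d(n)$ (see \cite{Weh} for both results). Hence $\langle y\rangle^H$ is soluble of derived length at most $d(n)$, and so is $\langle y\rangle^G$.
\end{proof}

\end{document}
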